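\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An explicit counterexample to nonlocal ABP estimates]
{An explicit counterexample to nonlocal integral Aleksandrov-Bakelman-Pucci estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B50, 35R09, 35B45, 35R11.}

\begin{abstract}
Jiang and Xu recently proved that an operator
\[
 L_au(x)=\int_{\R^n}\bigl(u(x+y)+u(x-y)-2u(x)\bigr)
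 \frac{a(x,y)}{|y|^{n+\sigma}}\dd y,
\]
with $a$ even in $y$ and $\lambda\le a\le\Lambda$, need not satisfy any
integral Aleksandrov-Bakelman-Pucci estimate. We give a short proof of their
theorem, for all $n\ge1$, $0<\sigma<2$ and $0<\lambda<\Lambda$, using the
coefficient
\[
 a(x,y)=\frac{\Lambda+\lambda}2+\frac{\Lambda-\lambda}2
 \sum_{k\ge1}\psi(2^k|y|)\cos(2^kx_1),
\]
where $\psi$ is a bump function on $(1,2)$. The subsolutions are also explicit.
The proof uses a change of variables, the orthogonality of cosines, Chebyshev's
inequality and a convex truncation. No equation has to be solved.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Nonlocal elliptic equations;
Aleksandrov-Bakelman-Pucci estimate; maximum principle; lacunary sums.

\section{Introduction}

For second-order equations, the Aleksandrov-Bakelman-Pucci (ABP) estimate shows
that a bounded source acting on a set of small measure has a uniformly small
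effect. Let $B_r\subset\R^n$, $n\ge1$, be the open ball of radius $r$ about the
origin, let $0<\lambda<\Lambda$, and let $A(x)$ be a measurable symmetric matrix
with eigenvalues in $[\lambda,\Lambda]$. The estimate says that
\begin{equation}\label{abp}
 \sup_{B_1}u^+\le\frac{C_n}{\lambda}\|f\|_{L^n(B_1)}
\end{equation}
whenever $u\in C^2(B_1)\cap C(\overline{B_1})$ is nonpositive on $\partial B_1$
and $\operatorname{tr}(AD^2u)\ge-f$ in $B_1$; see \cite{CC95} and
\cite[Chapter~9]{GT01}.

The nonlocal counterpart of this differential inequality, of order
$0<\sigma<2$, is
\begin{equation}\label{operator}
 L_au(x):=\int_{\R^n}\delta_yu(x)\frac{a(x,y)}{|y|^{n+\sigma}}\dd y\ge-f(x)
 \quad\text{in }B_1.
\end{equation}
Here $\delta_yu(x)=u(x+y)+u(x-y)-2u(x)$, and $a$ is a measurable function with
\begin{equation}\label{ellipticity}
 \lambda\le a(x,y)=a(x,-y)\le\Lambda,\qquad x\in\R^n,\quad y\ne0.
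\end{equation}
An analogue of \eqref{abp} with any finite exponent would give a positive answer
to the next question, versions of which appear in
Guillen--Schwab~\cite[Question~1.1]{GS12} and on the Nonlocal PDE
Wiki (see \cite[Section~1]{JX26}).

\begin{question}
Fix $a$ as in \eqref{ellipticity}. Suppose that $u_j\le0$ outside $B_1$ and
$L_au_j\ge-\mathbf1_{E_j}$ in $B_1$, where the open sets $E_j\subset B_1$ have
Lebesgue measure $|E_j|\to0$. Must $\sup_{B_1}u_j^+$ tend to zero?
\end{question}

The ABP-type estimate of Caffarelli--Silvestre~\cite{CS09} covers all
coefficients in \eqref{ellipticity}, but it measures $f$ by local suprema and
leaves the question open. For coefficients of the special form
\begin{equation}\label{quadratic}
 a(x,y)=\frac{y^TA(x)y}{|y|^2},
\end{equation}
the answer is positive. Guillen--Schwab~\cite{GS12} bound $\sup u^+$ by a
multiple of $\|f\|_{L^\infty}^{1-\sigma/2}\|f\|_{L^n}^{\sigma/2}$, and
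Kitano~\cite{Kitano22} proves bounds in which the $L^\infty$ norm does not occur.

Jiang--Xu~\cite[Theorem~1.1]{JX26} show that the answer is negative in general.
They develop a Fredholm theory for periodic operators and study the positive
solution of the adjoint equation. A compactness argument shows that this
solution concentrates when a fast oscillation is inserted at short jump lengths.
The coefficient is then the limit of an induction, in which each new scale
depends on solutions of Poisson problems at the preceding stage.

We prove their theorem by direct computation. Fix, once and for all, a nonzero
$\psi\in C_c^\infty((1,2))$ with $0\le\psi\le1$, and put
\begin{equation}\label{coefficient}
 a(x,y)=a_*+\eps\sum_{k\ge1}\psi(2^k|y|)\cos(2^kx_1),\qquad
 a_*=\frac{\Lambda+\lambda}2,\quad\eps=\frac{\Lambda-\lambda}2.
\end{equation}
Note that this coefficient does not depend on $\sigma$.

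\begin{theorem}\label{main}
Let $n\ge1$, $0<\sigma<2$ and $0<\lambda<\Lambda$. The coefficient
\eqref{coefficient} belongs to
$C^\infty\bigl(\R^n\times(\R^n\setminus\{0\})\bigr)$ and satisfies
\eqref{ellipticity}. One can find $d=d(n,\sigma,\lambda,\Lambda)>0$, open sets
$E_j\subset B_1$ with $|E_j|\to0$, and nonnegative $u_j,f_j\in C_c^\infty(B_1)$
such that, for every $j$,
\[
 f_j\le1,\qquad\supp f_j\subset E_j,\qquad
 L_au_j\ge-f_j\ \text{ in }B_1,\qquad u_j\ge d\ \text{ in }B_{1/4}.
\]
\end{theorem}

As in \cite{JX26}, this excludes every integral estimate, including those whose
constant depends on the coefficient.

\begin{corollary}\label{noestimate}
Let $a$ be given by \eqref{coefficient}, and let $1\le p<\infty$ and $C>0$. Then
some $u,f\in C_c^\infty(B_1)$ with $0\le f\le1$ satisfy \eqref{operator} and
$\sup_{B_1}u>C\|f\|_{L^p(B_1)}$.
\end{corollary}

The proof rests on a resonance. When $L_a$ is applied to the small function
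$-2^{-k\sigma}\cos(2^kx_1)$, the $k$th term of \eqref{coefficient} contributes a
fixed positive multiple of $\cos^2(2^kx_1)$, and every other term contributes an
oscillation of mean zero. Averaging over $1\le k\le j$ keeps the positive mean
and makes the oscillations small in $L^2$. We obtain functions $v_j$ that tend
to zero uniformly, while $L_av_j$ stays bounded and tends to a positive constant
in measure. Adding $v_j$ to a fixed small bump therefore turns the bump into a
subsolution outside a set of small measure.

Two ideas are taken from \cite{JX26}: the coefficient oscillates faster at
shorter jump lengths, and a periodic function is localized by a convex
truncation. The resonance is the one behind Ching's example~\cite{Ching72} of a
pseudodifferential operator of type $(1,1)$ that is unbounded on $L^2$; see also
\cite[Chapter~VII]{Stein93}. Related counterexamples, to $H^\sigma_p$ estimates
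for operators of the form \eqref{operator}, are given by Ryu~\cite{Ryu26} and
Dong--Jung--Kim~\cite{DJK26}, who adapt a construction of C.~Liu. In
\cite[Section~6]{DJK26} the test functions also tend to zero uniformly, but there
$L_av_j$ tends to zero locally in $L^p$ and $(-\Delta)^{\sigma/2}v_j$ does not.
We know Liu's work only through these two papers and have not compared the
coefficients in detail, so we claim no novelty for the form of
\eqref{coefficient}. The contribution of this paper is the direct proof of
Theorem~\ref{main}.

Section~\ref{sec:localization} describes the truncation.
Section~\ref{sec:concentration} defines $v_j$ and computes $L_av_j$, and
Section~\ref{sec:proofs} combines the two. None of the results cited above is
used in the proofs.

\section{Preliminaries and localization}\label{sec:localization}

In this section $a$ is any coefficient satisfying \eqref{ellipticity}. Write
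$C_b^2(\R^n)$ for the $C^2$ functions whose derivatives of order at most two are
bounded. For $\varphi$ in this space,
\begin{equation}\label{increment}
 |\delta_y\varphi(x)|\le
 \min\{\|D^2\varphi\|_\infty|y|^2,\,4\|\varphi\|_\infty\},
\end{equation}
so the integral defining $L_a\varphi$ converges absolutely.

Fix $\theta\in C_c^\infty(B_{1/2})$ with $\theta=1$ on $B_{1/4}$. By
\eqref{increment}, we have $|L_a\theta|\le M$ for a constant
$M=M(n,\sigma,\Lambda)>0$. The following is a variant of
\cite[Proposition~2.6]{JX26}.

\begin{proposition}\label{localization}
Let $0<\gamma\le1$ and $d=\gamma/(16M)$. Suppose that
$v\in C^\infty(\R^n)\cap C_b^2(\R^n)$, that $L_av$ is continuous, and that
$|v|\le d$ and $L_av\ge-1/2$ in $\R^n$. Then
\[
 E=\{x\in B_1:L_av(x)<\gamma/2\}
\]
is open, and there are nonnegative $u,f\in C_c^\infty(B_1)$ with $f\le1$,
$\supp f\subset E$, $L_au\ge-f$ in $B_1$, and $u\ge d$ in $B_{1/4}$.
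\end{proposition}

\begin{proof}
Since $L_av$ is continuous, $E$ is open and
\[
 K=\{x\in\overline{B_{1/2}}:L_av(x)\le\gamma/4\}
\]
is a compact subset of $E$. Choose a smooth $f$, compactly supported in $E$, with
$\mathbf1_K\le f\le1$; if $K$ is empty, take $f=0$.

Let $H(s)=\int_0^s\eta(t)\dd t$, where $\eta$ is smooth and nondecreasing,
$\eta=0$ on $(-\infty,d]$, and $\eta=1$ on $[2d,\infty)$. Then $H$ is convex and
nonnegative, $0\le H'\le1$, $H=H'=0$ on $(-\infty,d]$, and $H\ge d$ on
$[3d,\infty)$. Set
\[
 w=v+4d\theta,\qquad u=H(w).
\]
We have $w\le d$ outside $B_{1/2}$ and $w\ge3d$ in $B_{1/4}$. Hence
$0\le u\in C_c^\infty(B_1)$ and $u\ge d$ in $B_{1/4}$.

Convexity gives $\delta_yu(x)\ge H'(w(x))\,\delta_yw(x)$. We integrate in $y$ and
use $4d|L_a\theta|\le\gamma/4$ to get
\[
 L_au\ge H'(w)L_aw\ge H'(w)\bigl(L_av-\gamma/4\bigr).
\]
The right side is at least $-1$ everywhere. It is nonnegative at each
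$x\notin K$, because either $L_av(x)>\gamma/4$, or $|x|>1/2$ and so
$H'(w(x))=0$. Thus $L_au\ge-\mathbf1_K\ge-f$.
\end{proof}

\section{Concentration of dyadic averages}\label{sec:concentration}

From now on $a$ is given by \eqref{coefficient}. The $k$th term of that series
vanishes unless $2^{-k}<|y|<2^{1-k}$. These annuli are disjoint and locally
finite in $\R^n\setminus\{0\}$. Hence $a$ is smooth for $y\ne0$, radial in $y$,
and $|a-a_*|\le\eps$. In particular, \eqref{ellipticity} holds.

Define
\[
 d\mu(z)=\frac{2(1-\cos z_1)}{|z|^{n+\sigma}}\dd z,\qquad
 \kappa=\mu(\R^n),\qquad
 \beta_m=\int_{\R^n}\psi(2^m|z|)\dd\mu(z)\quad(m\in\Z).
\]
The mass $\kappa$ is finite because $0<\sigma<2$. The density of $\mu$ is
positive almost everywhere, and the functions $\psi(2^m|z|)$ have disjoint
supports, so
\begin{equation}\label{weights}
 \beta_m\ge0,\qquad\beta_0>0,\qquad\sum_{m\in\Z}\beta_m\le\kappa.
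\end{equation}
Write $g_k(x)=\cos(2^kx_1)$ for $k\ge1$, and let $g_k=0$ for $k\le0$. For
$j\ge1$, set
\begin{equation}\label{vdefinition}
 v_j=-\frac1{2\Lambda\kappa j}\sum_{k=1}^j2^{-k\sigma}g_k,\qquad
 \gamma=\frac{\eps\beta_0}{4\Lambda\kappa}\in(0,1).
\end{equation}
Orthogonality and the norm $\|\cdot\|_2$ refer to the probability measure
$(2\pi)^{-n}dx$ on $[-\pi,\pi]^n$.

\begin{proposition}\label{concentration}
For every $j\ge1$, the function $L_av_j$ is continuous, and
\[
 \|L_av_j\|_\infty\le\frac12,\qquad
 \|L_av_j-\gamma\|_2\le\frac1{2\sqrt j}.
\]
\end{proposition}

The proof needs two short computations.

\begin{lemma}\label{mode}
For every $k\ge1$,
\[
 L_a\bigl(-2^{-k\sigma}g_k\bigr)
 =a_*\kappa\,g_k+\eps\sum_{m\in\Z}\beta_m\,g_kg_{k+m}.
\]
\end{lemma}

\begin{proof}
We have $\delta_yg_k(x)=-2(1-\cos(2^ky_1))g_k(x)$. The substitution $z=2^ky$ in
\eqref{operator} therefore gives
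\[
 L_a\bigl(-2^{-k\sigma}g_k\bigr)(x)=g_k(x)\int_{\R^n}a(x,2^{-k}z)\dd\mu(z).
\]
By \eqref{coefficient},
$a(x,2^{-k}z)=a_*+\eps\sum_{m\in\Z}\psi(2^m|z|)g_{k+m}(x)$, and \eqref{weights}
allows us to integrate term by term.
\end{proof}

\begin{lemma}\label{orthogonality}
For each fixed integer $m\ne0$, the functions $g_kg_{k+m}$, $k\ge1$, are pairwise
orthogonal.
\end{lemma}

\begin{proof}
Let $l=\min\{k,k+m\}$. If $l\le0$, the product is zero. Otherwise,
\[
 2g_kg_{k+m}=\cos\bigl(2^l(2^{|m|}+1)x_1\bigr)
 +\cos\bigl(2^l(2^{|m|}-1)x_1\bigr).
\]
Both frequencies are positive odd multiples of $2^l$. Different values of $k$
give different values of $l$, so no two of the products share a frequency.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{concentration}]
Summing the identity of Lemma~\ref{mode} over $k$ gives
\begin{equation}\label{expansion}
 2\Lambda\kappa j\,L_av_j
 =a_*\kappa\sum_{k=1}^jg_k+\eps\sum_{m\in\Z}\beta_m\sum_{k=1}^jg_kg_{k+m}.
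\end{equation}
By \eqref{weights}, the series converges uniformly, and the right side is bounded
in absolute value by $(a_*+\eps)\kappa j=\Lambda\kappa j$. Thus $L_av_j$ is
continuous and $|L_av_j|\le1/2$.

In the term $m=0$ we use $g_k^2=\frac12+\frac12g_{k+1}$. The constant part of
this term is $\eps\beta_0j/2=2\Lambda\kappa j\gamma$, so \eqref{expansion}
becomes
\[
 2\Lambda\kappa j\,(L_av_j-\gamma)
 =a_*\kappa\sum_{k=1}^jg_k+\frac{\eps\beta_0}2\sum_{k=1}^jg_{k+1}
 +\eps\sum_{m\ne0}\beta_m\sum_{k=1}^jg_kg_{k+m}.
\]
Each sum over $k$ consists of $j$ pairwise orthogonal functions of absolute value
at most one. This is clear for the first two sums, and it follows from
Lemma~\ref{orthogonality} for the others. Each of these sums therefore has norm
at most $\sqrt j$. The triangle inequality and \eqref{weights} now give
\[
 2\Lambda\kappa j\,\|L_av_j-\gamma\|_2
 \le\Bigl(a_*\kappa+\eps\sum_{m\in\Z}\beta_m\Bigr)\sqrt j
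 \le\Lambda\kappa\sqrt j.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
The assertions about $a$ were checked at the start of
Section~\ref{sec:concentration}. Take $v_j$ and $\gamma$ from
\eqref{vdefinition}, and let $d=\gamma/(16M)$. This number depends only on $n$,
$\sigma$, $\lambda$ and $\Lambda$. Each $v_j$ is a trigonometric polynomial, and
\[
 \|v_j\|_\infty\le\frac1{2\Lambda\kappa(2^\sigma-1)j}\le d
\]
for all $j$ larger than some $j_0$. For these $j$,
Proposition~\ref{concentration} shows that $v_j$ satisfies the remaining
hypotheses of Proposition~\ref{localization}. We obtain $u_j$ and $f_j$ with the
required properties relative to the open set
\[
 E_j=\{x\in B_1:L_av_j(x)<\gamma/2\}.
\]
Since $B_1\subset[-\pi,\pi]^n$, Chebyshev's inequality and
Proposition~\ref{concentration} give
\[
 |E_j|\le(2\pi)^n\frac4{\gamma^2}\|L_av_j-\gamma\|_2^2
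 \le\frac{(2\pi)^n}{\gamma^2j}\longrightarrow0.
\]
Shifting the index by $j_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{noestimate}]
In Theorem~\ref{main} we have $\sup_{B_1}u_j\ge d$ and
$\|f_j\|_{L^p(B_1)}\le|E_j|^{1/p}\to0$. Take $u=u_j$ and $f=f_j$ with $j$ large.
\end{proof}

\begin{remark}\label{radial}
The coefficient \eqref{coefficient} satisfies
$|D_y^\alpha a(x,y)|\le C_\alpha|y|^{-|\alpha|}$ for every multi-index $\alpha$,
since at most one term of the series is nonzero near each $y\ne0$.
Scale-invariant smoothness in $y$ is therefore not enough for an integral ABP
estimate. There is no conflict with \cite{GS12,Kitano22}: the coefficients
\eqref{quadratic} are constant along rays in $y$, whereas
$a(0,y)=a_*+\eps\psi(2|y|)$ for $1/2<|y|<1$.
\end{remark}

\noindent\textbf{AI assistance statement.}
This manuscript was written by the AI system Claude (Anthropic).

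\end{document}
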